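\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{{\mathbf n}}
\numberwithin{equation}{section}
\begin{document}
\title{The optimal order of Wong-Zakai approximation for reflecting
stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Wong-Zakai approximations with mesh $\Delta$ of a stochastic
differential equation with normal reflection. If the domain is convex or
satisfies the conditions (A) and (B) of Lions, Sznitman and Saisho, we prove
that the uniform error is $O(\Delta^{1/4})$ in every $L^p$. The exponent is
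optimal: we construct an equation on a convex domain whose error is
$\Delta^{1/4+o(1)}$. For smooth domains we obtain the sharp rate
$(\Delta\log(1/\Delta))^{1/2}$.
\end{abstract}

\section{Introduction}

If the Brownian motion in a stochastic differential equation (SDE) is replaced by
its piecewise linear interpolation with mesh $\Delta=T/N$, one obtains an ordinary
differential equation. Its solution $X^N$ converges to the solution $X$ of the
Stratonovich SDE, as was found by Wong and Zakai~\cite{WZ}. In this paper we ask how
fast this convergence is when both equations are reflected at the boundary of a
domain $D\subset\RR^d$.

Reflecting SDEs are uniquely solvable when $D$ is convex (Tanaka~\cite{T}) or
satisfies the conditions (A) and (B) recalled below (Lions and Sznitman~\cite{LS},
Saisho~\cite{Sa}). Convergence of $X^N$ was shown by Doss and Priouret~\cite{DP} for
smooth domains, and by Pettersson~\cite{P} and Ren and Xu~\cite{RX} for convex ones.
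For more general domains, Evans and Stroock~\cite{ES} obtained convergence in law,
and Aida and Sasaki~\cite{AS} and Zhang~\cite{Z} obtained convergence in $L^p$.
The main theorem of \cite{AS} assumes (A), (B) and a third condition (C), and states
that
\[
E\Bigl[\max_{0\le t\le T}|X^N(t)-X(t)|^{2p}\Bigr]\le C\Delta^{\theta/6}
\qquad(p\ge1,\ 0<\theta<1).
\]
Aida~\cite{A} proved the case $p=1$ for all convex domains, together with the bound
$C\Delta^{\theta/2}$ for the mean square error at a fixed time. Under (A) and (B)
alone, convergence in probability was proved without a rate in \cite{A,Sl3}.
S{\l}omi\'nski~\cite{Sl2} showed that certain schemes of Wong-Zakai type converge as
fast as the Euler scheme, for which he had obtained the rate $(\log N/N)^{1/4}$ in
general convex domains~\cite{Sl1}. Aida, Kikuchi and Kusuoka~\cite{AKK} recovered the
rate of the unreflected case on domains where the problem can be rewritten as a
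path-dependent SDE with Lipschitz coefficients. Whether an order as low as $1/4$
ever occurs was left open in \cite[Remark~4.7]{AS}.

We determine the optimal order. If $D$ is convex or satisfies (A) and (B), the
expectation displayed above is at most $C\Delta^{p/2}$. Thus the uniform error has
order $1/4$ in every $L^p$, without condition (C) and without a logarithmic loss.
One might expect that the true order is $1/2$. We show that it is not: for an
explicit equation on a convex domain in $\RR^4$ which satisfies (A), (B) and (C),
even $\max_t|E[X^N(t)-X(t)]|$ is $\Delta^{1/4+o(1)}$. On the other hand, the proof of
our upper bound gives the rate of the unreflected case whenever the boundary is
smooth.

The paper is organized as follows. Section~2 contains the conditions on $D$ and the
main theorems. In Section~3 we estimate the local time terms. In Section~4 we
prove the two upper bounds by a discrete Gronwall argument. In Section~5 we
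construct the example.

\section{Preliminary and main theorems}

Let $D\subset\RR^d$ be non-empty, open and connected, and let $d_D(y)$ be the
distance from $y$ to $\bar D$. For $x\in\partial D$ let ${\cal N}_{x,r}$ be the set of
unit vectors $\nn$ such that the open ball $B(x-r\nn,r)$ does not meet $D$, and put
${\cal N}_x=\bigcup_{r>0}{\cal N}_{x,r}$. We write $C^k_b$ for the $C^k$ functions
which are bounded together with their derivatives up to order $k$.

\begin{defin}
We consider the following conditions on $D$.
\begin{itemize}
\item[(A)] For some $r_0>0$, ${\cal N}_x={\cal N}_{x,r_0}\neq\emptyset$ at every
$x\in\partial D$.
\item[(B)] There are $\delta>0$, $\beta\ge1$ and unit vectors $l_x$
$(x\in\partial D)$ such that $(l_x,\nn)\ge1/\beta$ whenever
$y\in B(x,\delta)\cap\partial D$ and $\nn\in{\cal N}_y$.
\item[(C)] There are $f\in C^2_b$ and $\gamma>0$ such that
$(y-x,\nn)+\gamma^{-1}(Df(x),\nn)|y-x|^2\ge0$ for all $x\in\partial D$,
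$y\in\bar D$, $\nn\in{\cal N}_x$.
\item[(D)] There is $\nu\in C^2_b(\RR^d\to\RR^d)$ such that
${\cal N}_x=\{\nu(x)\}$ at every $x\in\partial D$.
\end{itemize}
We say that (H) holds if either (A) and (B) hold or $D$ is convex.
\end{defin}

Condition (C) is listed only for comparison with \cite{AS}. Condition (D) implies
(B), and bounded $C^3$ domains satisfy (A) and (D). A convex domain satisfies (A)
for every $r_0$ and (C) with $f=0$. In the convex case of (H) we put $1/r_0=0$.
Condition (A) gives
\begin{equation}\label{ext}
(q-y,\nn)\le\frac{|q-y|^2}{2r_0}\qquad
(q\in\partial D,\ \nn\in{\cal N}_q,\ y\in\bar D).
\end{equation}

For a path $w$, let $\|w\|_{[s,t]}$ be its total variation and
$\|w\|_{\infty,[s,t]}$ its oscillation on $[s,t]$. Let $w$ be continuous with
$w(0)\in\bar D$. A pair $(\xi,\phi)$ of continuous paths solves the Skorohod problem
for $w$ if $\xi=w+\phi$ stays in $\bar D$ and $\phi(t)=\int_0^t\nn(s)\,dL(s)$, where
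$L(t)=\|\phi\|_{[0,t]}<\infty$ and, for $dL$-almost every $s$, we have
$\xi(s)\in\partial D$ and $\nn(s)\in{\cal N}_{\xi(s)}$. Under (A), every solution
satisfies
\begin{equation}\label{bv}
\|\xi\|_{[s,t]}\le2(\sqrt2+1)\|w\|_{[s,t]},
\end{equation}
by \cite[Lemma~2.4]{AS}.

Let $B$ be an $n$-dimensional $({\cal F}_t)$-Brownian motion, $x_0\in\bar D$ and
$T>0$. Throughout, $\sigma\in C^2_b$ is a $d\times n$ matrix with columns $\sigma_i$,
$b\in C^1_b$, and $\tilde b=b+\frac12\sum_i(D\sigma_i)\sigma_i$. Put $\Delta=T/N$ and
$t_k=k\Delta$, and let $B^N$ be the piecewise linear interpolation of $B$ at the
times $t_k$. The processes $(X,\Phi)$ and $(X^N,\Phi^N)$ are defined as the
solutions of the Skorohod problems for
\begin{align*}
Y(t)&=x_0+\int_0^t\sigma(X(s))\,dB(s)+\int_0^t\tilde b(X(s))\,ds,\\
Y^N(t)&=x_0+\int_0^t\sigma(X^N(s))\,dB^N(s)+\int_0^tb(X^N(s))\,ds,
\end{align*}
respectively. Under (H) both equations have unique solutions; see \cite{T,Sa} for
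$X$, and \cite[Proposition~4.1]{AS} and \cite[Section~2]{A} for $X^N$. The process
$X$ is adapted, and $X^N|_{[0,t_k]}$ is ${\cal F}_{t_k}$-measurable. We can now state
our results.

\begin{thm}\label{main}
Assume {\rm (H)}. For every $p\ge1$ there is $C_{p,T}$ such that, for all $N$,
\[
E\Bigl[\max_{0\le t\le T}|X^N(t)-X(t)|^{2p}\Bigr]\le C_{p,T}\,\Delta^{p/2}.
\]
\end{thm}

The exponent cannot be improved for any $p$, even under the hypotheses of \cite{AS}.

\begin{thm}\label{lower}
The convex domain
\[
D=\{(s,y,u_+,u_-)\in\RR^4~|~u_+>0,\ u_->0,\ u_++u_->y^2\}
\]
satisfies {\rm (A)}, {\rm (B)} and {\rm (C)}. Let $n=2$ and $x_0=0$. There is
$b\in C_b^\infty$ with the following properties.

\noindent
$(1)$ For some $\sigma\in C^\infty_b$ and all sufficiently large $N$,
\[
\sup_{0\le t\le T}\bigl|E[X^N(t)-X(t)]\bigr|\ge
\Delta^{1/4}\exp\bigl(-(\log N)^{2/3}\bigr).
\]
$(2)$ For every $\theta>1/4$ there is a constant matrix $\sigma$ for which the left
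side is at least $\Delta^\theta$ for all sufficiently large $N$.
\end{thm}

For smooth domains the order is twice as large.

\begin{thm}\label{smooth}
Assume {\rm (A)} and {\rm (D)}. For every $p\ge1$ there is $C_{p,T}$ such that, for
all $N\ge2$,
\[
E\Bigl[\max_{0\le t\le T}|X^N(t)-X(t)|^{2p}\Bigr]\le C_{p,T}\,(\Delta\log N)^{p}.
\]
\end{thm}

\begin{rem}
(1) Theorem~\ref{smooth} is sharp, including the logarithm. Take $D=(0,\infty)$,
$x_0=1$, $\sigma=1$ and $b=0$. On the event $\{\min_{[0,T]}B>-1\}$ we have
$X-X^N=B-B^N$. The values of $B-B^N$ at the midpoints of the $N$ steps are
independent centered Gaussian variables of variance $\Delta/4$.

(2) By the Borel-Cantelli lemma, Theorem~\ref{main} implies
$\max_{t\le T}|X^N(t)-X(t)|=o(\Delta^\theta)$ almost surely for every $\theta<1/4$,
along the full sequence.

(3) Theorems~\ref{main} and \ref{lower} differ by the factor
$\exp(-(\log N)^{2/3})=\Delta^{o(1)}$. We do not determine the exact factor of this
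size. Nor do we decide whether the order $1/4$ can be improved when $d\in\{2,3\}$ or
when $\sigma$ is nondegenerate.
\end{rem}

\section{Estimates for the local time terms}

We assume (H) in this section. The first lemma is a variant of the estimates in
\cite{T,Sa}. It bounds $\phi$ by the distance of the free path from $\bar D$, rather
than by its oscillation. In the convex case we fix $z_0$ and $\rho>0$ such that
$\overline{B(z_0,2\rho)}\subset D$.

\begin{lem}\label{local}
There are $\rho>0$ and a positive function $c_0$ on $\bar D$ with the following
property. If $(\xi,\phi)$ solves the Skorohod problem for $w$ and
$\max_{s\le u\le t}|w(u)-w(s)|\le\rho$, then
\[
\|\phi\|_{[s,t]}\le c_0(\xi(s))\max_{s\le u\le t}d_D\bigl(\xi(s)+w(u)-w(s)\bigr).
\]
Under {\rm (A)} and {\rm (B)}, $c_0$ is constant. In the convex case,
$c_0(x)=1+2|x-z_0|^2/\rho^2$, and moreover $|\xi(u)-z_0|\le|\xi(s)-z_0|+\rho$ for
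$s\le u\le t$.
\end{lem}

\begin{proof}
We may assume $s=0$. Put $x=w(0)=\xi(0)$ and $\alpha=\max_{u\le t}d_D(w(u))\le\rho$.
Apply (\ref{ext}) with $q=\xi(u)$ and with $y$ a point of $\bar D$ nearest to $w(u)$.
This gives $(\phi(u),\nn(u))\le\alpha+(|\phi(u)|+\alpha)^2/(2r_0)$ for $dL$-almost
every $u$. Hence
\begin{equation}\label{phisq}
\tfrac12|\phi(u)|^2\le L(u)\Bigl(\alpha+\frac{L(u)^2+\alpha^2}{r_0}\Bigr).
\end{equation}

Assume (A) and (B). Put $\rho'=\min\{\delta/5,r_0/(4\beta^2)\}$ and
$\rho=\rho'/(16\beta^2)$. As long as $L(u)\le\rho'$, the set $\xi([0,u])$ has diameter
at most $2(\rho+\rho')<\delta$, so (B) gives $|\phi(u)|\ge L(u)/\beta$. Then
(\ref{phisq}) yields $L(u)/(2\beta^2)\le2\alpha+L(u)/(4\beta^2)$, that is,
$L(u)\le8\beta^2\alpha\le\rho'/2$. By continuity this holds up to $u=t$.

In the convex case, $(z_0-q,\nn)\ge2\rho$ for $q\in\partial D$ and
$\nn\in{\cal N}_q$. Therefore $(z_0-x-\phi(u),\nn(u))\ge\rho$ for $dL$-almost every
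$u$, and integration gives
\[
2\rho L(u)\le|z_0-x|^2-|z_0-x-\phi(u)|^2\le2|z_0-x|\,|\phi(u)|.
\]
The first inequality proves the bound on $|\xi(u)-z_0|$. Since
$|\phi(t)|^2\le2\alpha L(t)$ by (\ref{phisq}), we also get
$\rho^2L(t)\le2|z_0-x|^2\alpha$.
\end{proof}

We solve both equations on $[0,4T]$ with the same mesh $\Delta$, and use the notation
\begin{gather*}
h=\sqrt\Delta,\qquad I_k=[t_k,t_{k+1}],\qquad E_k=E[\,\cdot\,|{\cal F}_{t_k}],\\
\Delta B_k=B(t_{k+1})-B(t_k),\qquad\omega_k=\max_{t\in I_k}|B(t)-B(t_k)|,\\
\ell_k=\|\Phi\|_{I_k},\qquad\ell^N_k=\|\Phi^N\|_{I_k},\qquad\lambda_k=\ell_k+\ell_k^N,\\
\Lambda=\sum_{k<4N}\lambda_k,\qquad
\Theta=\max_{t\le4T}\{c_0(X(t))+c_0(X^N(t))\}.
\end{gather*}
Also $U=X-X^N$, and $X_k,X_k^N,U_k$ denote values at time $t_k$. Positive constants
$C,c$ do not depend on $N$ or $k$. For random variables depending on $N$ and $k$, we
write $Z=O(a)$ if $\|Z\|_p\le C_pa$ for every $p\ge1$, where $\|\cdot\|_p$ is the
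$L^p$ norm. Such bounds are preserved by $E_k$ and can be multiplied. By (\ref{bv}),
\begin{equation}\label{step}
\|X^N\|_{I_k}\le C(|\Delta B_k|+\Delta).
\end{equation}

\begin{lem}\label{moments}
We have $\Lambda=O(1)$ and $\Theta=O(1)$. Under {\rm (A)} and {\rm (B)},
$\sup_NE[e^{p\Lambda}]<\infty$ for every $p$.
\end{lem}

\begin{proof}
Let $(\xi,\phi)$ solve the Skorohod problem for $w$ on $[0,4T]$ with $w(0)=x_0$.
Suppose that $\sup|w-v|\le\rho/4$ for a path $v$ of total variation $V$. Cut $[0,4T]$
at the successive times at which $w$ has moved a distance $\rho$. On each piece
except the last, $v$ moves by at least $\rho/2$, so there are at most $1+2V/\rho$
pieces. Under (A) and (B), Lemma~\ref{local} gives $\|\phi\|_{[0,4T]}\le C(1+V)$. In
the convex case it gives $\max|\xi|\le C(1+V)$ and $\|\phi\|_{[0,4T]}\le C(1+V)^3$. It
is therefore enough to find such a $v$ for $w=Y$ and for $w=Y^N$, with
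$E[e^{pV}]\le C_p$ for every $p$.

Let $M$ be a stochastic integral of a bounded integrand with respect to $B$. Let
$\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which
$|M-M(\tau_j)|=\rho/4$. On $\{\tau_j<\infty\}$, Doob's inequality gives
$P(\tau_{j+1}-\tau_j\le a\,|\,{\cal F}_{\tau_j})\le Ca$, and hence
$E[e^{-r(\tau_{j+1}-\tau_j)}|{\cal F}_{\tau_j}]\le C/r$ for all $r>0$. It follows that
$P(\tau_j\le4T)\le e^{4rT}(C/r)^j$. The step path equal to $M(\tau_j)$ on
$[\tau_j,\tau_{j+1})$ is thus within $\rho/4$ of $M$, and its variation on $[0,4T]$ has
all exponential moments. This settles the case $w=Y$.

For $w=Y^N$, take the integrand $\sigma(X_k^N)$ on $I_k$, and let $\bar M$ be the
piecewise linear interpolation of $M$. Interpolation increases neither the uniform
distance nor the variation, so $\bar M$ can be approximated in the same way. By
(\ref{step}),
\[
\|Y^N-\bar M\|_{I_k}\le C\bigl(\min\{|\Delta B_k|,|\Delta B_k|^2\}+\Delta\bigr).
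\]
The variables $\min\{|\Delta B_k|,|\Delta B_k|^2\}$ are independent, and their
exponential moments of order $p$ are at most $1+C_p\Delta$. This completes the proof.
\end{proof}

For $t\in I_k$, define remainders by
\begin{align*}
Y(t)-Y(t_k)&=\sigma(X_k)(B(t)-B(t_k))+R_k(t),\\
Y^N(t)-Y^N(t_k)&=\sigma(X^N_k)(B^N(t)-B(t_k))+R^N_k(t).
\end{align*}

\begin{lem}\label{expansion}
$(1)$ We have $\max_{I_k}(|R_k|+|R_k^N|)=O(\Delta)$ and
\begin{equation}\label{ell}
\ell_k\le c_0(X_k)\max_{|z|\le\omega_k}d_D(X_k+\sigma(X_k)z)+O(\Delta).
\end{equation}
The same inequality holds with $\ell_k^N,X_k^N$ in place of $\ell_k,X_k$. In
particular, $\lambda_k\le C\Theta\omega_k+O(\Delta)=O(h)$.

\noindent
$(2)$ We can write $R_k(t_{k+1})-R_k^N(t_{k+1})=e_k+e_k'$, where
\[
e_k=O(\Delta),\qquad|E_ke_k|\le C\Delta|U_k|+O(h^3),\qquad
|e_k'|\le C\omega_k\lambda_k.
\]
\end{lem}

\begin{proof}
(1) We have $\|Y\|_{\infty,I_k}=O(h)$, so the indicator of
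$\{\|Y\|_{\infty,I_k}>\rho\}$ is $O(\Delta)$. Since $\ell_k\le\Lambda=O(1)$,
Lemma~\ref{local} gives
\[
\ell_k\le c_0(X_k)\max_{t\in I_k}d_D(X_k+Y(t)-Y(t_k))+O(\Delta).
\]
The same argument applies to $\ell^N_k$. Thus $\ell_k=O(h)$ and
$\|X\|_{\infty,I_k}=O(h)$. The Burkholder-Davis-Gundy (BDG) inequality now shows
$\max|R_k|=O(\Delta)$, and (\ref{step}) shows $\max|R_k^N|=O(\Delta)$. Substituting
these bounds in the last display proves (\ref{ell}) and its analogue.

(2) First, $E_kR_k(t_{k+1})=\Delta\tilde b(X_k)+O(h^3)$. Next, by Taylor's formula,
uniformly in $t\in I_k$,
\[
\sigma(X^N(t))-\sigma(X^N_k)=D\sigma(X_k^N)\Bigl[\frac{t-t_k}{\Delta}
\sigma(X^N_k)\Delta B_k+\Phi^N(t)-\Phi^N(t_k)\Bigr]+O(\Delta).
\]
Multiplying by $\Delta B_k/\Delta$ and integrating over $I_k$, we obtain
\[
R_k^N(t_{k+1})=\tfrac12D\sigma(X_k^N)[\sigma(X_k^N)\Delta B_k]\Delta B_k
+\Delta b(X_k^N)+O(h^3)-e_k',
\]
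with $|e_k'|\le C\omega_k\ell_k^N$. The first two terms on the right have conditional
expectation $\Delta\tilde b(X_k^N)$, and $\tilde b$ is Lipschitz continuous.
\end{proof}

Bounding $\omega_k$ by $\max_k\omega_k$ in the following sum would lose a factor
$\sqrt{\log N}$. We avoid this by comparing the local time on one step with the
expected local time on three steps.

\begin{lem}\label{nolog}
$\sum_{k<N}\omega_k\lambda_k=O(h)$.
\end{lem}

\begin{proof}
For $x\in\bar D$, define a convex function $F_x\ge0$ on $\RR^n$ by
\[
F_x(z)=\max\Bigl\{0,\ \sup_{q\in\partial D,\ \nn\in{\cal N}_q}
\Bigl((q-x-\sigma(x)z,\nn)-\frac{|q-x|^2}{r_0}\Bigr)\Bigr\}.
\]
We claim that
\begin{equation}\label{Fd}
|F_x(z)-d_D(x+\sigma(x)z)|\le C|z|^2.
\end{equation}
Let $y=x+\sigma(x)z$ and let $y^*\in\bar D$ be nearest to $y$, so that
$|y^*-x|\le2|y-x|$. By (\ref{ext}),
\[
(q-y,\nn)\le d_D(y)+(|q-x|^2+|y^*-x|^2)/r_0.
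\]
This bounds $F_x$ from above. If $d_D(y)>0$, the choice $q=y^*$,
$\nn=(y^*-y)/d_D(y)\in{\cal N}_{y^*}$ bounds it from below, and (\ref{Fd}) follows.

Let $g(x)=E[F_x(B(3\Delta))]$. The density of $z+B(\Delta)$ is at most
$3^{n/2}e^{|z|^2/(4\Delta)}$ times the density of $B(3\Delta)$. By Jensen's inequality,
\[
F_x(z)\le E[F_x(z+B(\Delta))]\le3^{n/2}e^{|z|^2/(4\Delta)}g(x).
\]
L\'evy's inequality $P(\omega_k>r)\le2P(|\Delta B_k|>r)$ shows that
$E[\omega_ke^{\omega_k^2/(4\Delta)}]\le Ch$. Together with (\ref{ell}) and (\ref{Fd}),
this gives
\begin{equation}\label{cond}
E_k[\omega_k\ell_k]\le Ch\,c_0(X_k)g(X_k)+O(h^3).
\end{equation}

On the other hand, the point $X_{k+3}$ belongs to $\bar D$, and by
Lemma~\ref{expansion},
\[
X_{k+3}=X_k+\sigma(X_k)(B(t_{k+3})-B(t_k))+\Phi(t_{k+3})-\Phi(t_k)+O(\Delta).
\]
Hence (\ref{Fd}) implies
$g(X_k)\le E_k[\ell_k+\ell_{k+1}+\ell_{k+2}]+O(\Delta)$. For non-negative random
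variables $Z_k$, the dual form of Doob's inequality states that
$\|\sum E_kZ_k\|_p\le p\|\sum Z_k\|_p$. With Lemma~\ref{moments} it gives
$\sum_{k<N}g(X_k)=O(1)$. By (\ref{cond}),
$\sum_{k<N}E_k[\omega_k\ell_k]=O(h)$. Finally, the martingale differences
$\omega_k\ell_k-E_k[\omega_k\ell_k]$ are $O(\Delta)$, so their sum is
$O(\sqrt N\Delta)=O(h)$ by the BDG inequality. The proof for $\ell^N_k$ is the same,
with $X^N,\Phi^N$ in place of $X,\Phi$.
\end{proof}

\section{Proof of the upper bounds}

Put
\[
\zeta_k=\|Y\|_{\infty,I_k}+\|Y^N\|_{\infty,I_k}+\lambda_k.
\]
By Lemma~\ref{expansion},
\begin{equation}\label{zeta}
\zeta_k\le C\Theta\omega_k+O(\Delta)=O(h),\qquad
\max_{t\le T}|U(t)|\le\max_{k\le N}|U_k|+\max_{k<N}\zeta_k.
\end{equation}
We derive both upper bounds from the next proposition. Its proof measures the error
by its distance from a segment of length $2\eta$ in the normal direction. The use of
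the distance from a convex set adapted to the normals goes back to Dupuis and
Ishii~\cite{DI}. The curvature term in (\ref{ext}) is treated by Gronwall's inequality
in the local time, as in \cite{Sa}.

\begin{pro}\label{key}
Assume either that {\rm (H)} holds and $\eta=0$, or that {\rm (A)} and {\rm (D)} hold
and $\eta=\eta_N\ge0$ is a bounded sequence. Put
$q_k=\eta^2+\zeta_k^2+(\zeta_k-\eta)^+$. Then, for every $p\ge1$,
\[
\Bigl\|\max_{k\le N}|U_k|^2\Bigr\|_p\le
C_p\Bigl(\eta^2+\Delta+\Bigl\|\sum_{k<N}q_k\lambda_k\Bigr\|_{2p}\Bigr).
\]
\end{pro}

\begin{proof}
In the first case we put $\nu=0$. Let $\bar\eta=\eta+h$, and let $\Pi_k$ be the
nearest point projection onto the segment $\{a\nu(X_k)~|~|a|\le\eta\}$. Write
$\Pi_kU_k=a_k\nu(X_k)$ with $a_k\in[-\eta,\eta]$ measurable with respect to
${\cal F}_{t_k}$, and put $G_k=U_k-\Pi_kU_k$. Then $|U_k|\le|G_k|+C\eta$. For
$t\in I_k$, let
\begin{align*}
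A(t)&=U(t)+(Y-Y^N)(t_{k+1})-(Y-Y^N)(t),\\
\hat G(t)&=A(t)-\Pi_{k+1}A(t).
\end{align*}
We have $dA=d\Phi-d\Phi^N$, $|A(t)-U(t)|\le\zeta_k$ and $\hat G(t_{k+1})=G_{k+1}$.

\medskip\noindent
{\it Step 1: the reflection terms.} We show, path by path, that
\begin{equation}\label{refl}
e^{-c_1\lambda_k}|G_{k+1}|^2\le|\hat G(t_k)|^2+Cq_k\lambda_k,
\end{equation}
where $c_1\ge0$ is a constant, and $c_1=0$ in the convex case of (H) with $\eta=0$.
The squared distance from a closed convex set is a $C^1$ function, and
$d|\hat G|^2=2(\hat G,d\Phi-d\Phi^N)$. By Gronwall's inequality it suffices to prove
\begin{equation}\label{Gn}
2(\hat G(t),\nn)\le c_1|\hat G(t)|^2+Cq_k
\end{equation}
in each of the two situations
\[
X(t)\in\partial D,\ \nn\in{\cal N}_{X(t)};\qquad
X^N(t)\in\partial D,\ -\nn\in{\cal N}_{X^N(t)}.
\]
In both, (\ref{ext}) gives $(U(t),\nn)\le|U(t)|^2/(2r_0)$. Since
$|U(t)|\le|\hat G(t)|+C\eta+\zeta_k$, we get
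\begin{equation}\label{An}
(A(t),\nn)\le\frac{C}{r_0}\bigl(|\hat G(t)|^2+\eta^2+\zeta_k^2\bigr)+\zeta_k.
\end{equation}
If $\eta=0$, then $\hat G=A$ and this is (\ref{Gn}).

Let $\eta>0$. Put $\bar\nu=\nu(X_{k+1})$ in the first situation and
$\bar\nu=-\nu(X_{k+1})$ in the second. By (D),
\[
|\nn-\bar\nu|\le C(|U(t)|+\zeta_k)\le C(|\hat G(t)|+\eta+\zeta_k).
\]
If $(\hat G(t),\bar\nu)\le0$, then $(\hat G(t),\nn)\le|\hat G(t)|\,|\nn-\bar\nu|$, which
gives (\ref{Gn}). Otherwise $\Pi_{k+1}A(t)$ is the endpoint $\eta\bar\nu$ of the
segment, and
\[
(\hat G(t),\nn)=(A(t),\nn)-\eta(\bar\nu,\nn)\le(A(t),\nn)-\eta+\eta|\nn-\bar\nu|.
\]
Now (\ref{Gn}) follows from (\ref{An}).

\medskip\noindent
{\it Step 2: the driving terms.} We have
$|\hat G(t_k)|\le|A(t_k)-a_k\nu(X_{k+1})|$ and
\[
\nu(X_{k+1})-\nu(X_k)=D\nu(X_k)\bigl[\sigma(X_k)\Delta B_k+\Phi(t_{k+1})-\Phi(t_k)\bigr]
+O(\Delta).
\]
By Lemma~\ref{expansion}(2), we can therefore write
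\[
A(t_k)-a_k\nu(X_{k+1})=G_k+H_k\Delta B_k+S_k+S_k',
\]
where $H_k=\sigma(X_k)-\sigma(X_k^N)-a_kD\nu(X_k)\sigma(X_k)$ is
${\cal F}_{t_k}$-measurable, and
\begin{gather*}
|H_k|\le C(|G_k|+\eta),\qquad|S_k'|\le C(\omega_k+\eta)\lambda_k,\\
S_k=O(\Delta),\qquad|E_kS_k|\le C\Delta|G_k|+O(\Delta\bar\eta).
\end{gather*}
Put $\Lambda_k=\sum_{j<k}\lambda_j$, $v_k=e^{-c_1\Lambda_k}|G_k|^2$ and
\[
\chi_k=2e^{-c_1\Lambda_k}\bigl\{(G_k,H_k\Delta B_k+S_k)+|H_k\Delta B_k+S_k|^2\bigr\}.
\]
Expanding the square in (\ref{refl}), we obtain
\begin{equation}\label{rec}
v_{k+1}\le v_k+\chi_k+2\sqrt{v_k}\,|S_k'|+2|S_k'|^2+Cq_k\lambda_k.
\end{equation}
The increment $\Delta B_k$ is centered and independent of ${\cal F}_{t_k}$, and
$2|G_k||S_k|\le h|G_k|^2+|S_k|^2/h$. So the bounds on $H_k$ and $S_k$ give
\begin{equation}\label{chi}
\|E_k\chi_k\|_{2p}\le C\Delta(\|v_k\|_{2p}+\bar\eta^2),\qquad
\|\chi_k\|_{2p}\le Ch(\|v_k\|_{2p}+\bar\eta^2).
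\end{equation}

\medskip\noindent
{\it Step 3: summation.} Let $v_k^*=\max_{j\le k}v_j$ and
$\Sigma=\sum_{k<N}|S_k'|$. By Lemmas~\ref{moments} and \ref{nolog},
$\Sigma=O(\bar\eta)$. Since $v_0=0$ and
$2\sqrt{v_k^*}\,\Sigma\le v_k^*/2+2\Sigma^2$, summing (\ref{rec}) gives, for $k\le N$,
\[
\tfrac12v_k^*\le\max_{j\le k}\Bigl|\sum_{i<j}\chi_i\Bigr|+4\Sigma^2
+C\sum_{i<N}q_i\lambda_i.
\]
Apply the BDG and Minkowski inequalities to $\sum(\chi_i-E_i\chi_i)$ and use
(\ref{chi}). The result is
\[
\|v_k^*\|_{2p}^2\le C\Delta\sum_{i<k}\|v_i^*\|_{2p}^2
+C\Bigl(\bar\eta^2+\Bigl\|\sum_{i<N}q_i\lambda_i\Bigr\|_{2p}\Bigr)^2.
\]
By the discrete Gronwall inequality, the first term on the right can be dropped after
enlarging $C$. Finally, $\max_k|U_k|^2\le2e^{c_1\Lambda}v_N^*+C\eta^2$, and
$e^{c_1\Lambda}=O(1)$ by Lemma~\ref{moments}. H\"older's inequality completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
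Take $\eta=0$. By (\ref{zeta}),
$q_k\lambda_k\le C\Theta\omega_k\lambda_k+O(h^3)$. Hence
$\sum_{k<N}q_k\lambda_k=O(h)$ by Lemma~\ref{nolog}, and Proposition~\ref{key} gives
$\max_k|U_k|=O(h^{1/2})$. For $r\ge4$ we have
$\|\max_{k<N}\zeta_k\|_r\le CN^{1/r}h\le Ch^{1/2}$. The theorem follows from
(\ref{zeta}).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{smooth}$]
Since (B) holds, $\Theta$ is constant. So $\zeta_k\le C_1\omega_k+\theta_k$ with
$0\le\theta_k=O(\Delta)$. Take $\eta=a\sqrt{\Delta\log N}$ with $a\ge2$. Then
\[
(\zeta_k-\eta)^+\le(C_1\omega_k-\eta/2)^++8\theta_k^4/\eta^3.
\]
The last term is $O(h^5)$. If $a=a(p)$ is large enough, the Gaussian tail of
$\omega_k/h$ makes the $L^{8p}$ norm of the first term at most $C\Delta^2$. Thus
$\|\max_{k<N}(\zeta_k-\eta)^+\|_{8p}\le C\Delta$. It follows that
$\|\max_{k<N}\zeta_k\|_{8p}\le C\eta$ and $\|\max_{k<N}q_k\|_{4p}\le C\eta^2$. Since
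$\sum_{k<N}q_k\lambda_k\le\Lambda\max_{k<N}q_k$, Proposition~\ref{key} and
(\ref{zeta}) give the result.
\end{proof}

\section{Proof of the lower bound}

Let $D$ be the domain of Theorem~\ref{lower}. Its inward normal cone at a boundary
point is generated by those of the vectors
\[
(0,0,1,0),\qquad(0,0,0,1),\qquad(0,-2y,1,1)
\]
whose constraints are active. Conditions (A) and (C) hold by convexity. Condition (B)
holds with $\delta=1$: take $l_x$ proportional to $(0,0,1,1)$ if $|y|\le1$, and to
$(0,-\mathrm{sgn}\,y,1,1)$ if $|y|>1$.

Let $m(s)=e^{-1/s^2}$ for $s>0$ and $m(s)=0$ for $s\le0$. Define
\[
b=(1,m'(s),0,0),\qquad
\sigma z=(0,0,z_1+\ep(s)z_2,z_1-\ep(s)z_2)\quad(z\in\RR^2).
\]
For part (1) of the theorem we take $\ep(s)=\sin s$. For part (2) we take a constant
$\ep\in(0,1/2]$. In both cases $\tilde b=b$, and on $[0,1/2]$ the function $\ep$ is
nondecreasing, takes values in $[0,1/2]$, and satisfies $|\ep'|\le1$.

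The idea of the example is as follows. For fixed $y$, the pair $(u_+,u_-)$ moves in a
quadrant whose corner is cut off at size $w=y^2$, and reflection at the cut changes
$y$ at the rate $-2y$. The noise is almost parallel to the diagonal, so the process
is pushed into the corner very often, a phenomenon familiar from \cite{VW}. The local
time on the cut is at most about $w^\kappa$ for $X$, where $\kappa$ is of the order of
$\ep$. The approximation does not resolve scales below $h$, and when $w\ll h$ it
collects about $h^\kappa$. With $w$ slightly smaller than $h$, this produces a bias
$\sqrt w\,h^\kappa=h^{1/2+\kappa+o(1)}$. The drift makes $y$ pass through all small
scales in turn. Flat functions are used in a similar spirit in the examples of slow
convergence without reflection in \cite{HHJ}.

Write $B=(B_1,B_2)$, $Z(t)=\int_0^t\ep(r)\,dB_2(r)$ and $W_\pm=B_1\pm Z$. The first
coordinate of $X(t)$ equals $t$, and the others satisfy
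\[
dy=m'(t)\,dt-2y\,dK,\qquad u_\pm=W_\pm+L_\pm+K.
\]
Here $L_\pm$ and $K$ are continuous, nondecreasing and start from $0$. The process
$L_\pm$ increases only when $u_\pm=0$, and $K$ increases only when $u_++u_-=y^2$.
Solving the linear equation for $y$, we find
\begin{equation}\label{y}
m(t)-y(t)=\int_0^t\bigl(1-e^{-2(K(t)-K(r))}\bigr)m'(r)\,dr.
\end{equation}
In particular, $0<y(t)\le m(t)$ for $t>0$. Put
\[
H(t)=\max_{r\le t}\max_\pm\{W_\pm(t)-W_\pm(r)\}
=\max_{r\le t}\{B_1(t)-B_1(r)+|Z(t)-Z(r)|\}.
\]
All of this applies to $X^N$ with $B^N$ in place of $B$, and the corresponding objects
carry a superscript $N$.

For large $N$, define a small time $\tau=\tau_N$ and a number $w$ by
\begin{equation}\label{tau}
w=m(\tau)^2=e^{-2/\tau^2},\qquad h=w\exp(\tau^{-4/3}).
\end{equation}
Then $\tau^{-2}\sim\frac14\log N$. We assume from now on that $N$ is large, so that
$\tau<\min\{T,1/2\}$, $\tau^3\ge4\Delta$ and $w\le h\le1/2$.

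\begin{lem}\label{path}
Let $0\le r\le t\le\tau$ and $o=\max_\pm\|W_\pm\|_{\infty,[r,t]}$. Then
\begin{gather}
H(t)\le\max_\pm u_\pm(t)\le w+H(t),\label{uH}\\
K(t)-K(r)\le(w+o)1_{\{H(r)\le w+o\}}.\label{Kup}
\end{gather}
The same holds for $X^N$. Moreover, if $0<t_k<t_{k+1}\le\tau$ and
$\Delta B_k=(\Delta B_{k,1},\Delta B_{k,2})$, then
\begin{equation}\label{Klow}
K^N(t_{k+1})-K^N(t_k)\ge-\Delta B_{k,1}-|\Delta B_{k,2}|-w-H^N(t_k).
\end{equation}
\end{lem}

\begin{proof}
The process $u_\pm$ is non-negative. The difference $u_\pm-W_\pm$ is nondecreasing, and
increases only when $u_\pm\le w$. The first two facts give the lower bound in
(\ref{uH}). For the upper bound, consider the last time in $[0,t]$ at which
$u_\pm\le w$.

If $H(r)>w+o$, then one of $u_\pm$ stays above $w$ on $[r,t]$, so $K$ is constant
there. In general, if $K$ is not constant on $[r,t]$, let $r'$ be the last time in
$[r,t]$ at which $u_+\le w$. Then
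\[
K(t)-K(r)=K(r')-K(r)\le u_+(r')-(W_+(r')-W_+(r))\le w+o.
\]
This proves (\ref{Kup}).

For (\ref{Klow}) we drop the superscript $N$. On $I_k$ all paths have bounded
variation, and $W_+-W_-=2Z$ is monotone. By symmetry we may assume that it is
nonincreasing. The process $L_+$ does not increase when $u_+>u_-$. The process $L_-$
increases only when $u_-=0$, and then $u_+\ge y^2>u_-$. Hence
\[
d(u_+-u_-)^+=1_{\{u_+>u_-\}}\,d(u_+-u_-)\le-dL_-\quad\mbox{on }I_k,
\]
so that $L_-(t_{k+1})-L_-(t_k)\le(u_+-u_-)^+(t_k)$. Since $K=u_--W_--L_-$ and
$u_-(t_{k+1})\ge0$, we get
\[
K(t_{k+1})-K(t_k)\ge-(W_-(t_{k+1})-W_-(t_k))-\max_\pm u_\pm(t_k).
\]
Now use (\ref{uH}).
\end{proof}

We need the probability that planar Brownian motion stays in a wedge. The exponent is
classical (Spitzer~\cite{Sp}). We give a proof because the constants must be uniform
in the angle. For $0\le\ep\le1/2$, put
\[
\mu(\ep)=\frac{\pi}{\pi-2\arctan\ep}\in[1,3/2],\qquad
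Q_\ep(a,t)=P\Bigl(\max_{r\le t}\{B_1(r)+\ep|B_2(r)|\}\le a\Bigr).
\]

\begin{lem}\label{wedge}
There is an absolute constant $C$ such that, for $a,t>0$ and $\mu=\mu(\ep)$,
\[
a^\mu(a^2+5t)^{-\mu/2}\le Q_\ep(a,t)\le C(a/\sqrt t)^\mu.
\]
\end{lem}

\begin{proof}
We have $Q_\ep(a,t)=P(S>t)$, where $S$ is the exit time from the wedge
$\{|\arg z|<\pi/(2\mu)\}$ of a complex Brownian motion $z(t)$ started at $a$. The
function $f(z)=\mathrm{Re}\,z^\mu$ is harmonic in the wedge, vanishes on its boundary
and satisfies $0\le f\le|z|^\mu$. The Laplacian of $|z|^2f$ is $(4+4\mu)f$. Hence
\[
E[f(z(t));S>t]=a^\mu,\qquad
E[|z(t)|^2f(z(t));S>t]=a^\mu(a^2+(2+2\mu)t).
\]
Since $f\le(|z|^2f)^{\mu/(2+\mu)}$, H\"older's inequality gives
\[
a^\mu\le\{a^\mu(a^2+5t)\}^{\mu/(2+\mu)}P(S>t)^{2/(2+\mu)},
\]
which is the lower bound.

Let $S_r$ be the first time at which $|z|\ge r$. The map $z\mapsto(z/r)^\mu$ sends the
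sector of radius $r$ to a half disc. So for $r>a$ we have
$P(S_r<S)=\frac4\pi\arctan((a/r)^\mu)$, and $P(S_r\le S)\le\frac4\pi(a/r)^\mu$ for all
$r>0$. We may assume $a<\sqrt t$. Then
\[
2E[S\wedge S_{\sqrt t}]\le E\bigl[|z(S\wedge S_{\sqrt t})|^2\bigr]
\le\int_0^{\sqrt t}2rP(S_r\le S)\,dr\le Ca^\mu t^{1-\mu/2}.
\]
The upper bound follows from
$P(S>t)\le P(S_{\sqrt t}\le S)+E[S\wedge S_{\sqrt t}]/t$.
\end{proof}

To deal with variable $\ep$, we use Anderson's inequality~\cite{An} in the following
form. If $G$ is a centered Gaussian vector, $G'$ is independent of $G$, and
${\cal C}$ is a closed symmetric convex set, then
$P(G+G'\in{\cal C})\le P(G\in{\cal C})$. Given $B_1$, a bound on
$\max_r\{B_1(t)-B_1(r)+|Z(t)-Z(r)|\}$ is a symmetric convex constraint on $Z$, whether
$r$ ranges over a finite set or, in the limit, over an interval. Its probability
therefore does not increase when the coefficient $\ep$ is increased. Put
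$\kappa(s)=\mu(\ep(s))-1$.

\begin{lem}\label{K}
Let $0\le\tau_0<\tau$ and $\tau_1=\tau-\tau^3$. For large $N$,
\begin{gather}
E[K(\tau)-K(\tau_0)]\le Cw^{\kappa(\tau_0)},\label{EK}\\
E[\min\{1,K^N(\tau)-K^N(\tau_1)\}]\ge c\,\tau^3h^{\kappa(\tau)}.\label{EKN}
\end{gather}
\end{lem}

\begin{proof}
Let $\mu_0=1+\kappa(\tau_0)$. For $\tau_0<t\le\tau$, restrict the maximum in $H(t)$ to
$r\ge\tau_0$. Anderson's inequality, time reversal and Lemma~\ref{wedge} give
\[
P(H(t)\le a)\le Q_{\ep(\tau_0)}(a,t-\tau_0)\le Ca^{\mu_0}(t-\tau_0)^{-\mu_0/2}.
\]
Divide $[\tau_0,\tau]$ at the points $r_j=\tau_0+jw^2$ and apply (\ref{Kup}) on each
piece. The oscillation $o_j$ on the piece starting at $r_j$ is independent of
$H(r_j)$, and $\|o_j\|_p\le C_pw$. The expected increment of $K$ on this piece is
thus at most $Cw$ for $j=0$, and for $j\ge1$ it is at most
\[
CE[(w+o_j)^{1+\mu_0}](jw^2)^{-\mu_0/2}\le Cw\,j^{-\mu_0/2}.
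\]
Since $\mu_0\le3/2$, summing over $j\le w^{-2}$ gives (\ref{EK}).

Next let $I_k\subset[\tau_1,\tau]$. On each step $I_j\subset[0,\tau]$, the path $Z^N$
differs from its linear interpolation by at most $\Delta|\Delta B_j|$. The modulus of
a linear function is convex, so
\[
H^N(t_k)\le\max_{j\le k}\{B_1(t_k)-B_1(t_j)+|Z^N(t_k)-Z^N(t_j)|\}
+\Delta\max_{j<k}|\Delta B_j|.
\]
The last term exceeds $h$ with probability at most $C\Delta^2$. The increments of
$Z^N$ are $\bar\ep_j\Delta B_{j,2}$, where $\bar\ep_j\in[0,\ep(\tau)]$ is the mean of
$\ep$ on $I_j$. Anderson's inequality, time reversal and Lemma~\ref{wedge} now give,
for large $N$,
\[
P(H^N(t_k)\le2h)\ge Q_{\ep(\tau)}(h,t_k)-C\Delta^2\ge ch^{1+\kappa(\tau)}.
\]
The event $\{-\Delta B_{k,1}-|\Delta B_{k,2}|\ge4h\}$ is independent of $H^N(t_k)$ and
has a fixed positive probability. When both events occur, (\ref{Klow}) shows that
$K^N$ increases by at least $h$ on $I_k$. There are at least $\tau^3/(2\Delta)$ such
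steps. Hence ${\cal K}=K^N(\tau)-K^N(\tau_1)$ satisfies
$E[{\cal K}]\ge c\tau^3h^{\kappa(\tau)}$.

It remains to truncate. By (\ref{Kup}) and integration by parts in $Z^N$,
\[
{\cal K}\le w+3\|B\|_{\infty,[\tau_1-\Delta,\tau+\Delta]}.
\]
This interval has length at most $2\tau^3$, so
$E[{\cal K};{\cal K}>1]\le Ce^{-c/\tau^3}$. This is negligible, because
$h^{\kappa(\tau)}\ge w=e^{-2/\tau^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{lower}$]
If $\ep$ is constant, take $\tau_0=0$. If $\ep(s)=\sin s$, take
$\tau_0=\tau-\tau^2$. In the latter case $\kappa(0)=0$ and $\kappa'(0)=2/\pi$, so
$1/2\le\kappa'\le1$ near $0$. Therefore
\[
w^{\kappa(\tau_0)}\le e^2w^{\kappa(\tau)},\qquad
m(\tau_0)/m(\tau)\le e^{-2/\tau}\le w^{\kappa(\tau)}.
\]
In both cases, (\ref{y}) and (\ref{EK}) give
\[
E[m(\tau)-y(\tau)]\le m(\tau_0)+2m(\tau)E[K(\tau)-K(\tau_0)]
\le Cm(\tau)w^{\kappa(\tau)}.
\]

For the approximation, restrict the integral in (\ref{y}) to $r\le\tau_1$, and use
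$1-e^{-2x}\ge\frac12\min\{1,x\}$ for $x\ge0$. We have $m(\tau_1)/m(\tau)\to e^{-2}$, and
$\kappa(\tau)\ge\tau/2$ in both cases. So (\ref{EKN}) and (\ref{tau}) give
\[
E[m(\tau)-y^N(\tau)]\ge c\,m(\tau)\tau^3h^{\kappa(\tau)}
\ge c\,\tau^3\exp(\tau^{-1/3}/2)\,m(\tau)w^{\kappa(\tau)}.
\]
The factor $\tau^3\exp(\tau^{-1/3}/2)$ tends to infinity. Subtracting the two
estimates, we conclude that for large $N$,
\[
E[y(\tau)-y^N(\tau)]\ge m(\tau)w^{\kappa(\tau)}=w^{1/2+\kappa(\tau)}.
\]

If $\ep(s)=\sin s$, then $\kappa(\tau)\le\tau$, and the right side is at least
\[
h^{1/2}\exp\bigl(-\tfrac12\tau^{-4/3}-2\tau^{-1}\bigr)
\ge\Delta^{1/4}\exp\bigl(-(\log N)^{2/3}\bigr).
\]
This proves (1). If $\ep$ is constant, then $w=h^{1+o(1)}$ and the right side is
$\Delta^{1/4+\kappa/2+o(1)}$. Since $\kappa=\mu(\ep)-1\to0$ as $\ep\to0$, this proves
(2).
\end{proof}

\end{document}
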